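\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\anti}{\mathrm{anti}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\borel}{\mathrm{borel}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Winding numbers and localization]{Winding numbers and localization\\ in Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Smith inequality and the localization theorem of Seidel and Smith for Lagrangian Floer cohomology. A Hamiltonian which rotates a thin tube around the fixed point set makes the Floer complex of the fixed point set a quotient of the ordinary Floer complex, with free kernel. Both results then follow by linear algebra.
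\end{abstract}
\maketitle

\section{Introduction}

For an action of $G=\Z/2$ on a closed manifold $M$, with fixed point set $M^{\inv}$, Smith theory \cite{Smith} gives
\begin{equation}\label{eq:classical}
\dim H^*(M;\Z_2)\geq \dim H^*(M^{\inv};\Z_2).
\end{equation}
The reason can be seen on the cochain level. For a suitable invariant triangulation, restriction of cochains to $M^{\inv}$ is onto, and its kernel is a free $\Z_2[G]$-module. These two facts imply \eqref{eq:classical} by pure algebra. We will show that the Floer-theoretic counterpart of \eqref{eq:classical}, due to Seidel and Smith \cite{SS}, holds for the same reason.

We work under their hypotheses, which are recalled in Sections \ref{subsec:setup} and \ref{subsec:normal}. Thus $M$ is an exact symplectic manifold, convex at infinity, with a symplectic involution $\iota$. The exact Lagrangian submanifolds $L_0,L_1$ are $\iota$-invariant and need not be compact. Their fixed parts are $L_k^{\inv}=L_k\cap M^{\inv}$. Floer cohomology is ungraded and has $\Z_2$ coefficients.

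\begin{thm}[{\cite[Theorem 1]{SS}}]\label{th:smith}
Suppose that $(M,L_0,L_1)$ admits a stable normal trivialization. Then
\[
\dim HF(L_0,L_1)\geq \dim HF(L_0^{\inv},L_1^{\inv}).
\]
\end{thm}

We deduce this, and also the localization theorem for equivariant Floer cohomology (Theorem \ref{th:localization}), from the following cochain level statement.

\begin{thm}\label{th:quotient}
Suppose that $(M,L_0,L_1)$ admits a stable normal trivialization. After passing to $(M\times\C^N,L_0\times\R^N,L_1\times i\R^N)$, and moving the Lagrangian submanifolds by compactly supported equivariant Hamiltonian isotopies, one can find an invariant regular Floer datum for which there is a short exact sequence of complexes of $\Z_2[G]$-modules
\begin{equation}\label{eq:ses}
0\to C_{\non}\longrightarrow CF(L_0,L_1)\longrightarrow CF(L_0^{\inv},L_1^{\inv})\to 0.
\end{equation}
Here $C_{\non}$ is free, and $G$ acts trivially on the quotient.
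\end{thm}

The task is to exclude Floer strips which run from a non-invariant generator to an invariant one. In a tube around $M^{\inv}$, with normal coordinates $z_1,\dots,z_n$, such a strip has winding numbers. Compactness gives a constant $K$ such that every strip which enters the tube and stays there has, at some moment, a coordinate turning through an angle less than $K$. Now add a Hamiltonian which rotates a much thinner tube with speed $K$. It is $C^1$-small, so the bound survives. On the other hand, the argument principle now forces every nonzero normal coordinate of a strip converging to an invariant generator to turn through more than $K$. So the unwanted strips have disappeared.

The earlier proofs keep those strips and compensate for them, using moduli spaces of arbitrarily high dimension. Seidel and Smith cut down the compactified moduli spaces by consistent sections of line bundles, and assemble several families of counts into a localization map; see \cite{AHM} for an extension of that method. Large \cite{Large} blows up the fixed locus and develops a twisted Floer theory, which also applies without a trivialization. Bao, Lawson and Mak \cite{BLM} treat $\Z/p$ for odd primes $p$, and note that their framework works for $p=2$. They enlarge the Floer complex by the Morse complexes of spheres of normal modes, coupled to strips through asymptotic evaluation maps, and prove the compactness and gluing theorems which this requires. The present proof counts nothing beyond the ordinary Floer differential and needs no new gluing theory. For Theorem \ref{th:smith} it does not need equivariant Floer cohomology either. We do not address the generalizations in \cite{AHM,BLM,Large}.

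Several ingredients have precedents. The plan of producing a sequence like \eqref{eq:ses} is that of \cite{BLM}, where it is carried out for the enlarged complex, and Lemma \ref{th:upper} is a close relative of the uniform bound on leading modes described in \cite[Section 1.3]{BLM}. Hendricks, Lipshitz and Sarkar \cite[Lemma 7.17]{HLS} wind the curves of a link diagram in order to make the fixed generators span a subcomplex, for an action with isolated fixed points arising in symplectic Khovanov homology. Our Hamiltonian can be seen as a general form of that device. The normal form in Lemma \ref{th:normal} is from \cite[Section 3.5]{SS}, and the transversality argument is a variant of \cite[Proposition 5.13]{KS}; we prove both. Controlling holomorphic curves by winding numbers is a familiar technique \cite{HWZ,Seidel}, and Lemma \ref{th:stable} resembles the stability of barricades in \cite{GT}.

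\section{Morse theory}

\subsection{Invariant Morse functions}
The following finite-dimensional picture serves only as motivation. Take an invariant metric and an invariant Morse function whose Hessian, at each invariant critical point, is positive definite in the directions normal to $M^{\inv}$ (compare \cite[Example 4]{SS}). A gradient flow line which converges to an invariant critical point as $s\to+\infty$ must then lie in $M^{\inv}$. Hence the non-invariant critical points span a subcomplex of the Morse cochain complex, and the quotient is the Morse complex of $M^{\inv}$.

The normal Hessian of the action functional has infinitely many negative eigenvalues. Adding $K|z|^2/2$ to the Hamiltonian removes only finitely many of them, so positivity is out of reach. However, the remaining negative eigenfunctions all wind rapidly, and that will turn out to be enough.

\subsection{The Smith inequality}
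Here is the algebraic part of the argument, which is classical. Complexes are ungraded and finite-dimensional. Let $F=\Z_2((q))$. For a complex $(C,d)$ of $\Z_2[G]$-modules, the operator $D=d+q(1+\iota)$ has square zero on $C[[q]]$ and on $C\otimes F$.

\begin{lemma}\label{th:algebra}
Let $0\to C_{\non}\to C\to C_{\inv}\to 0$ be a short exact sequence of complexes of $\Z_2[G]$-modules, with $C_{\non}$ free and with trivial action on $C_{\inv}$. Then the projection induces an isomorphism
\[
H(C\otimes F,D)\cong H(C_{\inv},d)\otimes F,
\]
and $\dim H(C,d)\geq\dim H(C_{\inv},d)$.
\end{lemma}

\begin{proof}
If $A,B$ are matrices over $\Z_2$, the rank of $A+qB$ over $F$ is at least $\rank A$ and at least $\rank B$. To see this, look at the constant and top coefficients of its minors. On $C_{\non}$ the operator $1+\iota$ has rank $\frac12\dim C_{\non}$, so $(C_{\non}\otimes F,D)$ is acyclic. On $C_{\inv}$ we have $D=d$. This gives the isomorphism. On $C$ we have $\rank D\geq\rank d$, so that $\dim_F H(C\otimes F,D)\leq\dim H(C,d)$.
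\end{proof}

\section{Floer cohomology}

\subsection{Basic setup}\label{subsec:setup}
Let $(M,\omega=d\theta)$ be an exact symplectic manifold with a compatible almost complex structure $I$. Let $L_0,L_1$ be properly embedded Lagrangian submanifolds, with $\theta|L_k=dF_k$ and with $L_0\cap L_1$ compact. The convexity assumption is that $M$ has an exhaustion by relatively compact open sets $W_1\subset W_2\subset\cdots$ with the following property. If $S$ is a compact connected Riemann surface, and $u:S\to M$ is an $I$-holomorphic map such that $u(\partial S)$ lies in $L_0\cup L_1\cup W_k$ and meets $W_k$, then $u(S)\subset W_{k+1}$. The involution $\iota$ preserves $\theta$, $I$, $L_0$ and $L_1$. By averaging, we make the $F_k$ invariant. The fixed point set inherits all these assumptions.

A \emph{Floer datum} $(H,J)$ consists of a Hamiltonian and a compatible almost complex structure, both depending on $t\in[0,1]$, and equal to $(0,I)$ outside a compact set. Define $X$ by $\omega(X,\cdot)=dH$. A \emph{chord} is a flow line $y:[0,1]\to M$ of $X$ from $L_0$ to $L_1$. Its action is
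\[
A(y)=\int_0^1\big(y^*\theta+H(t,y)\,dt\big)+F_0(y(0))-F_1(y(1)).
\]
A \emph{strip} is a solution $u:\R\times[0,1]\to M$ of
\begin{equation}\label{eq:floer}
\partial_su+J(t,u)\big(\partial_tu-X(t,u)\big)=0,\qquad u(s,0)\in L_0,\quad u(s,1)\in L_1,
\end{equation}
with relatively compact image and finite energy $E(u)=\iint|\partial_su|^2$. The datum is \emph{regular} if all chords are nondegenerate and the linearization of \eqref{eq:floer} is onto at every strip. In that case $CF(L_0,L_1)$ is generated by the chords, and the coefficient of $y_+$ in $dy_-$ counts the isolated strips, modulo translation, with limits $y_\pm$ as $s\to\pm\infty$. The cohomology $HF(L_0,L_1)$ is independent of the datum, and invariant under compactly supported Hamiltonian isotopies of either $L_k$.

We use two standard facts, neither of which requires regularity.
\begin{itemize}
\item[(a)] For any strip $u$, every sequence $s_\nu\to\pm\infty$ has a subsequence along which $u(s_\nu,\cdot)$ converges in $C^1$ to a chord $y_\pm$. For any such limits, $E(u)=A(y_+)-A(y_-)$. See \cite{Floer} or \cite[Section 6.5]{AD}.
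\item[(b)] Two distinct strips for the same datum agree only on a discrete subset of $\R\times(0,1)$. This is unique continuation, a consequence of the similarity principle \cite[Theorem 2.2]{FHS}.
\end{itemize}
We also need Floer's compactness theorem, in the following form.

\begin{lemma}\label{th:compact}
Let $(H_\nu,J_\nu)$ and $(H,J)$ be Floer data, all equal to $(0,I)$ outside one compact set. Suppose that $J_\nu\to J$ in $C^\infty$, and that $H_\nu\to H$ in $C^1$ while remaining bounded in $C^2$. If $u_\nu$ is a strip for $(H_\nu,J_\nu)$, then the $u_\nu$ lie in a common compact set, and a subsequence converges in $C^1_{\mathrm{loc}}$ to a strip for $(H,J)$.
\end{lemma}

\begin{proof}
Choose $W_k$ containing $L_0\cap L_1$ and the given compact set. All chords lie in $W_k$, and their actions are uniformly bounded. By (a), the energies are bounded and the ends of each $u_\nu$ lie in $W_k$. Convexity, applied to a compact subsurface slightly larger than $u_\nu^{-1}(M\setminus W_k)$, confines $u_\nu$ to $W_{k+1}$.

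The rest is the usual argument, which we recall to show that no further control of $H_\nu$ is needed. The elliptic estimate \cite[Section B.4]{MS} says that maps with bounded first derivatives and Lagrangian boundary conditions, for which $\partial_su+J_\nu\partial_tu$ is locally bounded in $W^{1,p}$ with $p>2$, are locally bounded in $W^{2,p}$. They are therefore precompact in $C^1_{\mathrm{loc}}$. Since the $X_\nu$ are $C^1$-bounded, this applies to the $u_\nu$ if their derivatives are bounded. If not, it applies to suitable rescalings, which converge to a nonconstant holomorphic plane or half-plane of finite area. Removal of singularities then gives a sphere or disc, contradicting exactness. Finally, a $C^1_{\mathrm{loc}}$ limit of the $u_\nu$ solves \eqref{eq:floer}, hence is smooth, and it has finite energy.
\end{proof}

The linear model for \eqref{eq:floer} will appear twice. On functions $[0,1]\to\C$ which are real at $0$ and imaginary at $1$, the operator $i\partial_t$ is self-adjoint with spectrum $\frac\pi2+\pi\Z$. By Fourier transform in $s$, it follows that for $K\in\pi\Z$, and with those boundary conditions,
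\begin{equation}\label{eq:linear}
\partial_s+i\partial_t-K:W^{1,2}\to L^2\ \text{ is invertible, and }\ \|(\partial_s+i\partial_t-K)z\|_{L^2}\geq\tfrac\pi2\|z\|_{L^2}.
\end{equation}

\subsection{The normal form}\label{subsec:normal}
Write $TM^{\anti}$ for the normal bundle of $M^{\inv}$ in $M$, and $TL_k^{\anti}$ for that of $L_k^{\inv}$ in $L_k$.

\begin{definition}[{\cite[Definition 18]{SS}}]
A \emph{stable normal trivialization} is a unitary trivialization $\phi:TM^{\anti}\oplus\C^N\to M^{\inv}\times\C^n$, together with homotopies of Lagrangian subbundles from $\phi(TL_0^{\anti}\oplus\R^N)$ to $\R^n$ over $L_0^{\inv}$, and from $\phi(TL_1^{\anti}\oplus i\R^N)$ to $i\R^n$ over $L_1^{\inv}$.
\end{definition}

The triple $(M\times\C^N,L_0\times\R^N,L_1\times i\R^N)$, with the involution $\iota\times(-1)$, has the same fixed parts as before. It is again convex: take products of the $W_k$ with polydiscs, and apply the open mapping theorem to each coordinate of $\C^N$.

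\begin{lemma}\label{th:stabilize}
Passing to this triple does not change Floer cohomology.
\end{lemma}

\begin{proof}
Take a regular datum $(H,J)$ on $M$. On $M\times\C^N$, use the Hamiltonian $\beta(|z|^2/2)H$, where $\beta$ is compactly supported, equals $1$ near $0$, and satisfies $\sup|\beta'|\cdot\sup|H|<\pi/2$. Use an almost complex structure $J^{|z|}\oplus i$, where $J^r$ interpolates between $J$ for small $r$ and $I$ for large $r$. Along a chord, $z$ rotates by less than $\pi/2$, so it vanishes. Along a strip, $\partial_sz+i\partial_tz=az$ with $\sup|a|<\pi/2$, so $z=0$ by \eqref{eq:linear}. The chords and strips are therefore those of $(H,J)$. They remain regular, again by \eqref{eq:linear}.
\end{proof}

From now on we assume that a stable normal trivialization is given, and that $N=0$. Let $B_r\subset\C^n$ be the open ball of radius $r$.

\begin{lemma}\label{th:normal}
Let $V\subset M^{\inv}$ be open and relatively compact. After moving $L_0$ and $L_1$ by compactly supported equivariant Hamiltonian isotopies which fix $M^{\inv}$ pointwise, one can symplectically identify a neighbourhood of $V$ in $M$ with $V\times B_{2\epsilon}$, for some $\epsilon>0$, so that
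\[
\iota(w,z)=(w,-z),\qquad L_0=L_0^{\inv}\times\R^n,\qquad L_1=L_1^{\inv}\times i\R^n
\]
in that neighbourhood.
\end{lemma}

\begin{proof}
The equivariant symplectic neighbourhood theorem identifies $M$ near $M^{\inv}$ with $M^{\inv}\times\C^n$ near $M^{\inv}\times\{0\}$, inducing $\phi$ on normal bundles. We will move $L=L_0$ to $L'=L^{\inv}\times\R^n$ near $\bar V$. The argument for $L_1$ is the same. Note that the flow of an invariant Hamiltonian which vanishes on $M^{\inv}$ fixes $M^{\inv}$ pointwise.

Lift the given homotopy to a smooth family $g_r:L^{\inv}\to U(n)$, $r\in[0,1]$, with $g_0=1$ and $g_1(w)\,T_wL^{\anti}=\R^n$. Each path $r\mapsto g_r(w)$ is the Hamiltonian flow of a family of quadratic forms $Q_r(w,\cdot)$ on $\C^n$. Extend these to all $w\in M^{\inv}$, and multiply by an invariant cutoff function which equals $1$ near $\bar V$. The resulting flow fixes $M^{\inv}$, and its derivative at points $w\in L^{\inv}$ near $\bar V$ is $\mathrm{id}\oplus g_r(w)$. After applying it, $L$ is tangent to $L'$ at those points.

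Next take an equivariant Weinstein neighbourhood of $L'$, with projection $p$ to $L'$. Near $\bar V\cap L^{\inv}$, the submanifold $L$ is the graph of an invariant closed one-form which is zero at the points of $L^{\inv}$. Integrating along rays in $\R^n$ gives an invariant primitive $f$ which vanishes on $L^{\inv}$. With the appropriate sign, the time one flow of $\pm f\circ p$ takes the graph to $L'$. This Hamiltonian vanishes on $M^{\inv}$, because $p$ maps fixed points to fixed points. Cut it off by an invariant function which equals $1$ near $\bar V\cap L^{\inv}$. After the resulting isotopy, $L$ and $L'$ agree near $\bar V\cap L^{\inv}$. Both are closed, and neither contains any other point of $\bar V$, so they agree near the compact set $\bar V$.
\end{proof}

We now fix our choices. First make $L_0^{\inv}$ and $L_1^{\inv}$ transverse by a compactly supported Hamiltonian isotopy of $M^{\inv}$, extended equivariantly to $M$. This deforms $TL_0^{\anti}$ by a homotopy, so we still have a stable normal trivialization. Let
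\[
P=L_0^{\inv}\cap L_1^{\inv},
\]
which is a finite set. Choose $J^{\inv}$ so that $(0,J^{\inv})$ is a regular datum on $M^{\inv}$. By Lemma \ref{th:compact} there is a relatively compact open set $U\subset M^{\inv}$ which contains all strips for this datum, including the constant ones, and outside which $J^{\inv}=I$. Apply Lemma \ref{th:normal} to some $V\supset\bar U$, and consider the compact tube
\[
T=\bar U\times\bar B_\epsilon\subset M.
\]
By patching $J^{\inv}\oplus i$ with $I$, choose an invariant Floer datum $(0,J)$ on $M$ such that $J=J^{\inv}\oplus i$ near $T$, and such that $J$ restricts to $J^{\inv}$ on all of $M^{\inv}$. This datum need not be regular.

\subsection{Winding numbers}
Say that a strip $u$ \emph{ends in $P$} if $u(s,\cdot)$ converges uniformly to a point of $P$ as $s\to+\infty$. Say that it \emph{enters} a compact set $Y\subset M$ if
\[
u([0,\infty)\times[0,1])\subset Y\quad\text{and}\quad u(\{0\}\times[0,1])\cap\partial Y\neq\emptyset.
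\]
The latter condition is closed under locally uniform convergence. Suppose that $P$ lies in the interior of $Y$, and that $u$ ends in $P$ but is not contained in the interior of $Y$. Then some translate of $u$ enters $Y$: translate so that $s=0$ is the last time at which $u(s,\cdot)$ is not contained in the interior.

Let $u$ be a strip which enters $T$, and let $s>0$. If the normal coordinate $z_j(u(s,t))$ is nonzero for all $t\in[0,1]$, define
\[
\alpha_j(u,s)\in\tfrac\pi2+\pi\Z
\]
to be the total angle through which it turns \emph{clockwise} as $t$ goes from $0$ to $1$. If this angle is defined for $u$, then it is defined, and has the same value, for every strip entering $T$ which is sufficiently close to $u$ on $\{s\}\times[0,1]$.

\begin{lemma}\label{th:upper}
There is a positive $K\in\pi\Z$ such that every strip $u$ for $(0,J)$ which enters $T$ satisfies $\alpha_j(u,s)<K$ for some $j$ and some $s>0$.
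\end{lemma}

\begin{proof}
Let $u$ be such a strip. If $z\circ u$ vanished for all $s\geq0$, then $u=\iota\circ u$ by (b). Then $u$ would be a strip for $(0,J^{\inv})$. It would lie in $U\times\{0\}$, which is disjoint from $\partial T$, a contradiction. So some $z_j\circ u$ is a nonzero holomorphic function on $(0,\infty)\times[0,1]$. Its zeros are isolated, including those on the boundary, by Schwarz reflection. Hence $\alpha_j(u,s)$ is defined for some $s>0$. The same $j$ and $s$ give the same angle for all nearby strips entering $T$. By Lemma \ref{th:compact}, the set of strips entering $T$ is compact, so finitely many such neighbourhoods cover it. Take $K$ larger than the corresponding angles.
\end{proof}

Fix this $K$. Choose a smooth concave function $h:[0,\infty)\to\R$ with $h'=K$ on $[0,1]$ and $h=0$ on $[2,\infty)$, and put $h_\delta(\rho)=\delta h(\rho/\delta)$. Choose also $\chi\in C^\infty_c(V)$ equal to $1$ near $\bar U$. For $0<4\delta<\epsilon^2$, define an invariant Hamiltonian on $M$ by
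\begin{equation}\label{eq:twist}
H_\delta(w,z)=\chi(w)\,h_\delta(|z|^2/2),
\end{equation}
extended by zero. It is supported where $|z|\leq2\sqrt\delta$. As $\delta\to0$, its derivatives of order $0$, $1$ and $2$ are $O(\delta)$, $O(\sqrt\delta)$ and $O(1)$, respectively. Hence Lemma \ref{th:compact} applies to $(H_\delta,J)\to(0,J)$.

On $T$, the Hamiltonian vector field is $(0,-ih_\delta'(|z|^2/2)z)$. Floer's equation for $(H_\delta,J)$ therefore splits there into the equation for $(0,J^{\inv})$ and
\begin{equation}\label{eq:scalar}
\partial_sz+i\partial_tz=az,\qquad a=h_\delta'(|z|^2/2).
\end{equation}
The coefficient $a$ is a real scalar, so each coordinate $z_j$ satisfies \eqref{eq:scalar} separately.

\begin{lemma}\label{th:lower}
Let $u$ be a strip for $(H_\delta,J)$ which enters $T$ and ends in $P$. Then $\alpha_j(u,s)>K$ whenever that angle is defined.
\end{lemma}

\begin{proof}
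On $[0,\infty)\times[0,1]$, consider $f=(e^{iKt}z_j\circ u)^2$. By \eqref{eq:scalar},
\[
\partial_sf+i\partial_tf=2(a-K)f.
\]
Since $K\in\pi\Z$, the function $f$ is real for $t=0,1$. Extend it to $[0,\infty)\times\R/2\Z$ by $f(s,-t)=\overline{f(s,t)}$. The extension is locally Lipschitz, and satisfies the same equation with $a$ extended evenly. For large $s$ we have $a=K$, so $f$ is holomorphic there, and it tends to zero as $s\to\infty$.

In terms of $\xi=e^{-\pi(s+it)}$, we have thus obtained a function on the unit disc, with $f(0)=0$, which solves $\bar\partial f=bf$ for some bounded $b$. The Cauchy transform provides a continuous $\sigma$ with $\bar\partial\sigma=b$, and then $e^{-\sigma}f$ is holomorphic. By the argument principle, $f$ has positive degree on any circle $|\xi|=e^{-\pi s}$ on which it has no zeros. The positive orientation of that circle is that of decreasing $t$, so the degree is $\frac2\pi(\alpha_j(u,s)-K)$.
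\end{proof}

\begin{prop}\label{th:confine}
If $\delta$ is sufficiently small, every strip for $(H_\delta,J)$ which ends in $P$ lies in $U\times\{0\}$.
\end{prop}

\begin{proof}
We first show that such strips lie in $T$. Otherwise, there are $\delta_\nu\to0$ and strips $u_\nu$ for $(H_{\delta_\nu},J)$ which end in $P$ and enter $T$. By Lemma \ref{th:compact}, a subsequence converges to a strip $u$ for $(0,J)$ which enters $T$. Take $j$ and $s$ as in Lemma \ref{th:upper}. For large $\nu$ we get $\alpha_j(u_\nu,s)=\alpha_j(u,s)<K$, contradicting Lemma \ref{th:lower}.

Now let $u=(w,z)$ be a strip in $T$ which ends in $P$. Then $z$ is a strip in $(\C^n,\R^n,i\R^n)$ for the Hamiltonian $h_\delta(|z|^2/2)$, and it converges to $0$ as $s\to+\infty$. Use the primitive $\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ of the symplectic form, which vanishes on $\R^n$ and $i\R^n$. A chord on the level set $|z|^2/2=\rho$ has action
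\[
h_\delta(\rho)-\rho h_\delta'(\rho)\geq h_\delta(0),
\]
where the inequality is concavity. So the constant chord at $0$ has the least action, and (a) gives $E(z)\leq0$. Hence $z=0$. The remaining component $w$ is a strip for $(0,J^{\inv})$, and therefore lies in $U$.
\end{proof}

\subsection{Equivariant transversality}
It remains to perturb $(H_\delta,J)$ to a regular datum without losing Proposition \ref{th:confine}. Consider the inner tube
\[
T_\delta=\bar U\times\{|z|^2\leq2\delta\}.
\]
A flow line of $H_\delta$ which meets $T_\delta$ has the form $(w,e^{-iKt}z)$. Since $e^{-iK}=\pm1$, the only chords meeting $T_\delta$ are the constant ones at the points of $P$, and these are nondegenerate. For small $\delta$, they are also the only chords meeting $M^{\inv}$. Indeed, on $M^{\inv}$ the Hamiltonian is $\delta h(0)\chi$. A nonconstant chord there would have length $O(\delta)$ and lie in the support of $d\chi$, which meets $L_0$ and $L_1$ in disjoint compact sets. Fix $\delta$ small enough for this and for Proposition \ref{th:confine}.

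The chords other than those in $P$ form a compact family which avoids $T_\delta\cup M^{\inv}$. Choose an invariant open set $O\subset M$ containing them, with $\bar O$ compact and disjoint from $T_\delta\cup M^{\inv}$. By a \emph{perturbation} we mean an invariant Floer datum which agrees with $(H_\delta,J)$ outside $O$. For a $C^\infty$-small perturbation, every chord is still either in $P$ or contained in $O$.

\begin{lemma}\label{th:stable}
For any sufficiently $C^\infty$-small perturbation, the strips which end in $P$ are precisely the strips for $(0,J^{\inv})$ in $M^{\inv}$.
\end{lemma}

\begin{proof}
On $U\times\{0\}$, the two Floer equations agree. It therefore suffices to show that strips ending in $P$ lie in $U\times\{0\}$. For a strip contained in $T_\delta$, where the datum is unchanged, this is Proposition \ref{th:confine}. Suppose that there were other strips ending in $P$, for arbitrarily small perturbations. After translation they would enter $T_\delta$, and Lemma \ref{th:compact} would give a strip $u$ for $(H_\delta,J)$ which enters $T_\delta$. The only chords in $T_\delta$ are the finitely many points of $P$, so $u$ ends in $P$ by (a). Proposition \ref{th:confine} now places $u$ in $U\times\{0\}$, which is disjoint from $\partial T_\delta$. This is a contradiction.
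\end{proof}

\begin{lemma}\label{th:regular}
There are arbitrarily small regular perturbations.
\end{lemma}

\begin{proof}
Since $G$ acts freely on $O$, the usual genericity argument, applied on $O/G$, gives a small perturbation of the Hamiltonian for which all chords are nondegenerate. Fix it, and consider small perturbations of $J$.

A strip which ends in $P$ lies in $U\times\{0\}$, by Lemma \ref{th:stable}. Its linearized operator is the direct sum of the corresponding operator for $(0,J^{\inv})$, which is onto, and $n$ copies of the invertible operator \eqref{eq:linear}. Strips which are independent of $s$ are automatically regular.

Any other strip $u$ has limits $y_\pm$, with $y_+$ contained in $O$ and $A(y_-)<A(y_+)$. Call $(s,t)$ an \emph{injective point} if $\partial_su(s,t)\neq0$, and if $u(s,t)$ differs from $y_\pm(t)$ and from all $u(s',t)$ with $s'\neq s$. Injective points form an open dense set, by \cite[Theorem 4.3]{FHS}, whose proof is local in $t$ and so applies to strips. The chord $\iota y_+$ differs from $y_+$. It also differs from $y_-$, because it has the same action as $y_+$. Applying (b) to $u$ and the $s$-independent strip $\iota y_+$, we find $t_0\in(0,1)$ such that $\iota y_+(t_0)$ is not in the closure of $u(\R\times\{t_0\})$. Hence, for all large $s$ and all $t$ near $t_0$,
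\[
u(s,t)\in O\quad\text{and}\quad \iota u(s,t)\notin\overline{u(\R\times\{t\})}.
\]
At an injective point in this region, any variation of $J$ supported close to $(t,u(s,t))$ can be made invariant by adding its pullback by $\iota$, and the added term does not affect the equation along $u$. This is all that the standard transversality argument \cite[Section 5]{FHS} needs. An element of the cokernel of the universal linearized operator must vanish on a nonempty open set of injective points, hence everywhere. The Sard--Smale theorem then shows that a generic perturbation of $J$ makes all these strips regular.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:quotient} and \ref{th:smith}]
Take a small regular perturbation. The involution permutes the chords and the strips, so $CF(L_0,L_1)$ is a complex of $\Z_2[G]$-modules. The invariant chords are the points of $P$. The other chords span a free submodule $C_{\non}$. By Lemma \ref{th:stable}, no strip runs from one of them to a point of $P$, so $C_{\non}$ is a subcomplex. By the same lemma, the differential on the quotient counts the isolated strips for $(0,J^{\inv})$. This proves Theorem \ref{th:quotient}. Neither the stabilization nor the isotopies changed $HF(L_0,L_1)$ or $HF(L_0^{\inv},L_1^{\inv})$, so Theorem \ref{th:smith} follows from Lemma \ref{th:algebra}.
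\end{proof}

\subsection{The localization map}
Recall the definition of the equivariant group $HF_{\borel}(L_0,L_1)$ from \cite[Section 3.2]{SS}. One chooses Floer data parametrized by $S^\infty$, compatibly with the shift of coordinates, and such that the antipodal map corresponds to pullback by $\iota$. One then counts rigid pairs, consisting of a gradient flow line of the standard Morse function on $\R P^\infty$ and a solution of the $s$-dependent Floer equation along it. This gives a $\Z_2[[q]]$-linear differential on $CF(L_0,L_1)[[q]]$.

The usual continuation maps show that the cohomology is independent of the family. It is therefore invariant under compactly supported equivariant Hamiltonian isotopies, since these can be absorbed into the Floer data (see also \cite{HLS}). It is unchanged by stabilization, because the proof of Lemma \ref{th:stabilize} applies equally to a family with uniformly bounded Hamiltonians.

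If there is an invariant regular datum, one can use the constant family, and then the two equations decouple. A pair is rigid modulo simultaneous translation exactly when one member is stationary and the other is rigid. Stationary flow lines contribute $d$. The two flow lines between consecutive critical points of $\R P^\infty$ contribute $q$ and $q\iota$. So the equivariant differential is the operator $D$ from Lemma \ref{th:algebra}. Apply this to the datum from Theorem \ref{th:quotient}. The projection in \eqref{eq:ses} induces a map on equivariant cohomology, and since $\Z_2((q))$ is flat over $\Z_2[[q]]$, Lemma \ref{th:algebra} yields:

\begin{thm}\label{th:localization}
Suppose that $(M,L_0,L_1)$ admits a stable normal trivialization. Then there is a homomorphism of $\Z_2[[q]]$-modules
\[
\Lambda:HF_{\borel}(L_0,L_1)\longrightarrow HF(L_0^{\inv},L_1^{\inv})[[q]]
\]
which is an isomorphism once $q$ is inverted. \qed
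\end{thm}

The maps $\Lambda^{(m)}=q^m\Lambda$ have all the properties stated in \cite[Theorem 20]{SS}. We have not compared them with the particular maps constructed there.

\end{document}
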